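\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[Fundamental solutions of elliptic systems]{Denominators in the expansion of the fundamental solution of an elliptic system of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
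Let $L$ be an elliptic system of any order with analytic coefficients near the origin of $\R^n$. We prove that the homogeneous terms $u_\ell$ of its fundamental solution are combinations of finitely many fixed functions, with coefficients that are polynomials divided by $R^\ell$. The functions and the polynomial $R$ depend only on the principal symbol at the origin. The case of real scalar operators of second order, where $R=|x|^2$, is due to Franceschini and Glaudo.

We find the smallest $R$ for all scalar operators in dimensions $2$ and $3$. In every dimension, we find it for scalar operators whose characteristic variety has normal crossings and for systems whose characteristic variety is smooth. We also characterize the systems whose terms are polynomials divided by powers of $|x|$, and we compute the sharp degrees.

The proofs compare the poles of a rational symbol along the characteristic cone with the denominators of its Fourier transform along the dual cone.
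\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and $m,N\ge1$, and let
\[
L=\sum_{|\alpha|\le m}A_\alpha(x)\partial^\alpha ,
\]
where the $A_\alpha$ are complex $N\times N$ matrices, analytic near the origin of $\R^n$. We denote the principal symbol by $\sigma(x,\xi)=\sum_{|\alpha|=m}A_\alpha(x)\xi^\alpha$, and its $j$-homogeneous part in $x$ by $\sigma_j$. We call $P(\xi)=\sigma(0,\xi)$ the \emph{frozen symbol}. Our only assumption is ellipticity: $P(\xi)$ is invertible for $\xi\in\R^n\setminus\{0\}$. A \emph{fundamental solution} is a locally integrable matrix $u$ with $Lu=\delta\,\mathrm{Id}$ near the origin.

John \cite{John50} (see also \cite[Chapter III]{John55}) constructed a fundamental solution of the form
\begin{equation}\label{eq:exp}
u(x)=v(x)\log|x|+\sum_{\ell\ge0}u_\ell(x),
\end{equation}
where $v$ is analytic and $u_\ell$ is $(m-n+\ell)$-homogeneous and analytic outside the origin. Two fundamental solutions differ by an analytic function, so $L$ determines each $u_\ell$ up to a polynomial. What kind of functions are the $u_\ell$? For equations of second order the answer is known.

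\begin{theorem}[{\cite[Theorem 1.3]{FG}}]\label{thm:FG}
Assume that $N=1$, $m=2$, the coefficients are real and $P(\xi)=|\xi|^2$. Then there is a fundamental solution \eqref{eq:exp} with
\[
u_\ell(x)=\frac{p_\ell(x)}{|x|^{n-2+2\ell}},
\]
where $p_\ell$ is a homogeneous polynomial of degree $3\ell$.
\end{theorem}

Franceschini and Glaudo also show that the exponent is sharp, and they describe when it can be lowered. This recovers a theorem of Kodaira \cite{Kodaira}. Other results of second order are in \cite{Luk} and, for smooth coefficients, in \cite{CaoWan}. In higher order, Avramidi \cite{Avramidi} treats products of Laplace type operators with a common metric, and Barvinsky and Wachowski \cite{BW} give recursive expansions of heat kernels. For constant coefficients, and for hyperbolic operators, the link between fundamental solutions, algebraic integrals and the dual of the characteristic cone is classical \cite{Fredholm,Leray,ABG}.

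For a general operator even $u_0$ is not of the form given in Theorem~\ref{thm:FG}. Two features of that theorem do survive: all the terms are built from finitely many functions, and the denominators are powers of a single polynomial. We are not aware of an earlier result of this kind for general elliptic operators with variable coefficients.

\begin{theorem}\label{thm:main}
For every elliptic symbol $P$ there are a homogeneous polynomial $R\ne0$ and homogeneous analytic functions $\phi_1,\dots,\phi_r\colon\R^n\setminus\{0\}\to\C$ with the following property.

Every $L$ with frozen symbol $P$ has a fundamental solution \eqref{eq:exp} in some ball $B_{r_0}$. The matrix $v$ is analytic and vanishes if $n$ is odd, we have $\sum_{\ell>n+k}\|u_\ell\|_{C^k(B_{r_0})}<\infty$ for all $k\ge0$, and
\begin{equation}\label{eq:main}
R(x)^\ell\,u_\ell(x)=\sum_{j=1}^r p_{\ell,j}(x)\,\phi_j(x)\qquad\text{for all }\ell\ge0,
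\end{equation}
where the $p_{\ell,j}$ are matrices of homogeneous polynomials.
\end{theorem}

We call $R$ \emph{admissible} for $P$ if Theorem~\ref{thm:main} holds with this $R$ and some $\phi_j$. The next results identify the smallest admissible polynomial.

To measure denominators, fix a basis of a finite-dimensional $\C(x)$-vector space of functions. For an irreducible polynomial $h$, let $\den_h(w)$ be the exponent of $h$ in the least common denominator of the coordinates of $w$. For a matrix we take the maximum over the entries. Changing the basis or enlarging the space alters $\den_h$ by a bounded amount. Thus $\den_h(u_\ell)$ is defined up to an error independent of $\ell$ and $L$.

Let $D=\prod_iF_i^{s_i}$ be the least common denominator of the entries of $P^{-1}$, factored into irreducibles over $\C$, and let $F=\prod_iF_i$. If $N=1$ then $D=P$. We say that $F$ has \emph{normal crossings} if, at each $\xi\in\C^n\setminus\{0\}$, the gradients of the $F_i$ that vanish at $\xi$ are linearly independent. This always holds when $n=2$. It also holds when $F$ is \emph{smooth}, that is, $\nabla F\ne0$ on $\{F=0\}\setminus\{0\}$, which is the case for a generic scalar symbol.

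If $F$ has normal crossings, a \emph{stratum} is an irreducible component $Z\ne\{0\}$ of a set $\{F_i=0\text{ for all }i\in J\}$ with $J\neq\emptyset$. We put $s_Z=\sum_{i\in J}s_i$. The vectors $\sum_{i\in J}\tau_i\nabla F_i(\xi)$, with $\xi\in Z$ and $\tau_i\in\C$, are dense in an irreducible hypersurface, the \emph{dual cone} of $Z$. We denote its equation by $Z^*$, and we write $F_i^*$ when $Z=\{F_i=0\}$. Finally, a property holds for \emph{generic} $L$ if it holds whenever $\sigma_1$ avoids a finite union of proper linear subspaces.

\begin{theorem}\label{thm:nc}
Assume that $F$ has normal crossings. Then
\begin{equation}\label{eq:R}
R=\prod_{Z\text{ stratum}}(Z^*)^{s_Z}
\end{equation}
is admissible. If $N=1$ or $Z$ has codimension one, then $\den_{Z^*}(u_\ell)=s_Z\ell+O(1)$ for generic $L$. In particular, if $N=1$ or $F$ is smooth, \eqref{eq:R} divides every admissible polynomial.
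\end{theorem}

We can also say exactly when the conclusion of Theorem~\ref{thm:FG} keeps its original shape.

\begin{theorem}\label{thm:iso}
Assume that $|\xi|^{2s}P(\xi)^{-1}$ is a polynomial for some $s\in\N$. Then
\[
u_\ell(x)=\frac{p_\ell(x)}{|x|^{\,n-2m+2s(\ell+1)}},
\]
where $p_\ell$ is a matrix of homogeneous polynomials of degree $(2s+1)\ell+2s-m$. If $s$ is minimal and $L$ is generic, no $p_\ell$ with $\ell\ge1$ is divisible by $|x|^2$.

Conversely, if $u_0$ agrees with a polynomial on the unit sphere, then $|\xi|^{2s}P^{-1}$ is a polynomial for some $s$.
\end{theorem}

\begin{remark}
For $P=|\xi|^m$ we get $u_\ell=p_\ell/|x|^{n-m+m\ell}$ with $\deg p_\ell=(m+1)\ell$, and $m=2$ gives Theorem~\ref{thm:FG}. The degree is $3\ell+1$ for the Dirac operator ($m=s=1$) and $5\ell+2$ for the Lam\'e system ($m=s=2$).
\end{remark}

For $n=3$ and $N=1$ we allow arbitrary singularities of the curve $X=\{F=0\}\subset\mathbb P^2$. Its components are not lines, so the dual polynomials $F_i^*$ are still defined. Given a singular point $p$ of $X$, choose linear coordinates in which $p=(0,0,1)$ and $\{\xi_2=0\}$ is not tangent to any branch at $p$. Near $p$ we have
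\[
P(y,t,1)=\text{unit}\cdot\prod_a\big(y-y_a(t)\big)^{m_a},
\]
where the $y_a$ are distinct Puiseux series of order at least $1$. Let $c_{ab}$ be the order of $y_a-y_b$. These contact exponents do not depend on the coordinates \cite[Section 4.1]{Wall}. Set
\begin{equation}\label{eq:kappa}
c_a=\max_{b\ne a}c_{ab},\qquad e_a=m_ac_a+\sum_{b\ne a}m_bc_{ab},\qquad \kappa_p=\max_a\,(e_a+c_a)-1 .
\end{equation}

\begin{theorem}\label{thm:three}
Let $n=3$ and $N=1$. Put $\kappa(F_i^*)=s_i$, put $\kappa(x\cdot p)=\kappa_p$ for each singular point $p$ of $X$, and put $\kappa(h)=0$ for all other irreducible $h$. Then
\[
\den_h(u_\ell)\le\kappa(h)\ell+C,
\]
with $C$ independent of $\ell$ and $L$. Let $L=P(\partial)+(\theta\cdot x)(\theta'\cdot\partial)^m$, with $(\theta,\theta')$ outside a proper algebraic subset of $\C^6$. Then $\den_h(u_\ell)\ge\kappa(h)\ell-C$ for infinitely many $\ell$. Consequently $\prod_hh^{\lceil\kappa(h)\rceil}$ is admissible and divides every admissible polynomial.
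\end{theorem}

\begin{remark}
If $P$ has no repeated factors, $\kappa_p$ equals $2$ at a node, $7/2$ at a cusp and $5$ at a tacnode. All three are double points, so the rule of Theorem~\ref{thm:nc}, where the exponent is the multiplicity, fails without normal crossings. For instance, for $P=|\xi|^2(|\xi|^2+\xi_3^2)$ the smallest admissible polynomial is
\[
|x|^2\,(2x_1^2+2x_2^2+x_3^2)\,(x_1^2+x_2^2)^5 .
\]
We do not determine the smallest $R$ when $n\ge4$ and the singularities are worse than normal crossings, nor for systems with singular $F$. Theorem~\ref{thm:main} covers these cases too.
\end{remark}

The last result gives the denominators of an individual operator with simple characteristics.

\begin{theorem}\label{thm:precise}
Assume that $N=1$ and $\nabla P\neq0$ on $\C^n\setminus\{0\}$, and let $P^*=\prod_iF_i^*$. Let $\nu\ge1$ be the least $j$ such that $P$ does not divide $\sigma_j(\nabla P(\xi),\xi)$, with $\nu=\infty$ if there is none. Then \eqref{eq:main} holds with $(P^*)^{\lfloor\ell/\nu\rfloor}$ in place of $R^\ell$. If $\nu<\infty$, there is $i$ such that $\den_{F_i^*}(u_\ell)=\ell/\nu+O(1)$ along the multiples of $\nu$.
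\end{theorem}

\begin{remark}
For $P=|\xi|^2$, $\nu+2$ is the number $\lambda$ of \cite[Theorem 1.5]{FG}. The denominators are bounded exactly when $\nu=\infty$, which is an analogue of Kodaira's theorem in any order. With multiple characteristics the lower order terms matter: by Proposition~\ref{prop:lower}, the denominators of $\Delta^2+\partial_1^3$ are unbounded.
\end{remark}

\subsection{Outline of the proof}
As in \cite{FG}, we invert $L$ as a perturbation of $P(\partial)$, but we do so in the Fourier variable. There the $\ell$-th term is a rational function $f_\ell$ with denominator $D^{\ell+1}F^\ell$. Convergence follows from the standard factorial bound for analytic symbols \cite{BK}. This is Section~\ref{sec:symbols}.

The main task is to convert the poles of $f_\ell$ into denominators of $u_\ell$. Bernstein's functional equation \cite{Bernstein} does this for every $P$, with no control on the size of $R$. For sharp results we follow the quantity
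\[
\text{degree of $f$}\ +\ \text{order of the pole of $f$ along $Z$}.
\]
For $f_\ell$ it is at most $s_Z\ell+O(1)$. Multiplication by $x_a$ becomes a derivative in $\xi$ and does not increase it, while multiplication by $Z^*$ lowers it. The symbols for which it is bounded on all strata form a finitely generated $\C[x]$-module. This is Section~\ref{sec:bounds}. The argument is in the spirit of Griffiths' reduction of pole order \cite{Griffiths}, and related filtrations occur in the Fourier transform of monodromic $\mathcal D$-modules \cite{Brylinski,CD}.

In dimension three, suitable derivatives of $u_\ell$ are sums of residues of $f_\ell$ on a line, by Fredholm's formula. Section~\ref{sec:residues} reduces their growth near a singular point to a problem in one variable. The theorems are proved in Section~\ref{sec:proofs}.

\section{Rational symbols}\label{sec:symbols}

Let $S$ be the unit sphere of $\R^n$ and let $M=\C[\xi,1/F]$. A tempered distribution $U$ \emph{has symbol} $f\in M$ if $\widehat U(\xi)=f(i\xi)$ for $\xi\ne0$. In that case $\partial_aU$ and $x_aU$ have symbols
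\[
\partial_a\cdot f:=\xi_af,\qquad x_a\cdot f:=-\partial f/\partial\xi_a .
\]
Through these rules, differential operators in $x$ with polynomial coefficients act on $M$.

The symbol of $U$ is zero if and only if $U$ is a polynomial. If $U$ has a symbol, then for large $j$ the distribution $F(\partial)^jU$ agrees with a polynomial outside the origin. Since $F$ is elliptic, $U$ is analytic there. Let $\M$ be the space of the functions on $\R^n\setminus\{0\}$ obtained in this way. An element of $\M$ determines its symbol up to a polynomial in $\xi$.

Let $f\in M$ be homogeneous of degree $-n-k$, with $k\in\mathbb Z$. We define $\I f$ by
\begin{equation}\label{eq:I}
\langle\widehat{\I f},\psi\rangle=\int_{\R^n}f(i\xi)\Big(\psi-\sum_{j<k}\psi_j-\mathbf 1_{\{|\xi|<1\}}\psi_k\Big)d\xi ,
\end{equation}
where $\psi_j$ is the $j$-homogeneous Taylor term of $\psi$ at $0$, and $\psi_j=0$ for $j<0$. Clearly $\I f$ has symbol $f$, and $\I$ commutes with orthogonal maps.

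\begin{lemma}\label{lem:I}
Let $v(x)=-\frac1{(2\pi)^nk!}\int_Sf(i\omega)(ix\cdot\omega)^kd\omega$ if $k\ge0$, and $v=0$ if $k<0$.
\begin{enumerate}
\item $\I f-v\log|x|$ is $k$-homogeneous, and $\I f\in L^1_{loc}$ if $k>-n$. If $n$ is odd then $v=0$.
\item If $|\beta|<k$, then $|\partial^\beta\I f|\le C(n)\|f\|_{L^\infty(S)}/(k-|\beta|-1)!$ on $\overline{B_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A dilation changes only the radius of the cut-off in \eqref{eq:I}, and this gives $\I f(tx)=t^k(\I f(x)+v(x)\log t)$. A homogeneous distribution of degree $k>-n$ that is smooth outside the origin is locally integrable. If $n$ is odd, the integrand defining $v$ is odd in $\omega$. This proves (1).

For $k\ge1$, the value $(2\pi)^n\I f(x)$ is the integral \eqref{eq:I} with $\psi=e^{ix\cdot\xi}$. If $|x|\le1$, the bracket is at most $|\xi|^{k+1}/(k+1)!$ for $|\xi|<1$, and at most $2|\xi|^{k-1}/(k-1)!$ otherwise. This gives (2) for $\beta=0$. The general case follows because $\partial^\beta\I f=\I(\xi^\beta f)$ for $|\beta|<k$.
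\end{proof}

Expand the coefficients and write $L=\sum_{j\ge0}L_j$, where $L_j$ collects the monomials $x^\beta\partial^\alpha$ with $|\beta|-|\alpha|=j-m$. Then $L_0=P(\partial)$. On $M$, the operator $L_j$ involves at most $j$ derivatives in $\xi$, and the terms with exactly $j$ derivatives come from $\sigma_j$. Define
\begin{equation}\label{eq:rec}
f_0=P^{-1},\qquad f_\ell=-P^{-1}\sum_{j=1}^\ell L_j\cdot f_{\ell-j}.
\end{equation}
The matrix $f_\ell$ is homogeneous of degree $-m-\ell$, and for $\ell\geq1$
\begin{equation}\label{eq:words}
f_\ell=\sum_{\substack{j_1+\dots+j_p=\ell\\ j_1,\dots,j_p\ge1}}(-1)^pP^{-1}L_{j_1}P^{-1}\cdots L_{j_p}P^{-1}.
\end{equation}
Each term has at most $\ell+1$ factors $P^{-1}$ and at most $\ell$ derivatives. Hence
\begin{equation}\label{eq:poles}
D^{\ell+1}F^\ell f_\ell\quad\text{is a polynomial.}
\end{equation}

\begin{lemma}\label{lem:factorial}
There is $C$ such that $\|f_\ell\|_{L^\infty(S)}\le C^{\ell+1}\ell!$ for all $\ell$.
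\end{lemma}

\begin{proof}
Let $\|\cdot\|_t$ be the supremum over the union of the complex polydiscs of radius $t$ centered on $S$. Fix $\rho\le1$ with $\|P^{-1}\|_\rho<\infty$. The coefficients of $L_j$ grow at most exponentially in $j$. So Cauchy's estimates give
\[
\|P^{-1}L_j\cdot f\|_{t-\varepsilon}\le(Cj/\varepsilon)^j\|f\|_t\qquad\text{for }j\ge1\text{ and }0<\varepsilon\le t\le\rho .
\]
Apply this with $\varepsilon=\rho j/\ell$ to each factor of a term in \eqref{eq:words}. The term is then bounded on $S$ by $(C\ell/\rho)^\ell\|P^{-1}\|_\rho$. There are fewer than $2^\ell$ terms.
\end{proof}

\begin{proposition}\label{prop:construction}
There is a fundamental solution \eqref{eq:exp} with the convergence and the properties of $v$ stated in Theorem~\ref{thm:main}. If $v_\ell$ is the $(m-n+\ell)$-homogeneous part of $v$, then
\[
U_\ell:=u_\ell+v_\ell\log|x|=\I f_\ell+w_\ell ,
\]
where $w_\ell$ is a homogeneous polynomial of degree $m-n+\ell$, equal to zero if $n$ is odd or $\ell<n$. In particular $U_\ell$ has symbol $f_\ell$.
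\end{proposition}

\begin{proof}
Let $v_\ell$ be the polynomial associated with $f_\ell$ in Lemma~\ref{lem:I}. By Lemmas~\ref{lem:I} and~\ref{lem:factorial}, $|v_\ell(z)|\le C^{\ell+1}|z|^{m-n+\ell}$ on $\C^n$. Moreover $|\partial^\beta\I f_\ell|\le C_\beta C^\ell$ on $\overline{B_1}$ for $\ell>n+|\beta|$, with $C$ independent of $\beta$. Hence $v=\sum v_\ell$ is analytic, and by homogeneity $\sum(\I f_\ell-v_\ell\log|x|)$ converges as required in a small ball.

Let $U=\sum\I f_\ell$. Rearranging an absolutely convergent double series, we get
\[
LU=\sum_{\ell\ge0}g_\ell,\qquad g_\ell=\sum_{j=0}^\ell L_j\I f_{\ell-j}.
\]
We have $g_0=\delta\,\mathrm{Id}$, because $P^{-1}(i\xi)$ is either locally integrable or regularized by Taylor terms that $P$ annihilates. For $\ell\ge1$ the symbol of $g_\ell$ vanishes by \eqref{eq:rec}, so $g_\ell$ is a polynomial. By scaling it is homogeneous of degree $\ell-n$.

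The function $\I f_\ell$ has parity $(-1)^{m+\ell}$, so $g_\ell$ has parity $(-1)^\ell$. If $n$ is odd, this forces $g_\ell=0$ for $\ell\ge1$, and we take $u=U$.

If $n$ is even, the bounds above give $|g_\ell|\le C^{\ell+1}$ on $S$, hence on $B_1$. By Chebyshev's inequality in each variable, the same holds on the complex unit ball with a larger $C$. Thus $g=\sum_{\ell\ge n}g_\ell$ is analytic near $0$. The Cauchy--Kovalevskaya theorem gives an analytic $w$ with $Lw=-g$ and zero Cauchy data on $\{x_n=0\}$, so $w=O(|x|^m)$. We take $u=U+w$ and let $w_\ell$ be the Taylor terms of $w$.
\end{proof}

We will always check admissibility in the following way.

\begin{lemma}\label{lem:criterion}
Let $R$ be a homogeneous polynomial. Suppose that the entries of $R^\ell U_\ell$, for all $\ell$ and $L$, lie in one finitely generated $\C[x]$-submodule of $\M$. Then $R$ is admissible. The same argument applies to any sequence of homogeneous polynomials in place of $R^\ell$.
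\end{lemma}

\begin{proof}
Enlarging the module, we may assume that it is generated by $1$ and by finitely many $\I g_j$ with $g_j$ homogeneous. Write $\I g_j=\phi_j+\psi_j\log|x|$ as in Lemma~\ref{lem:I}, and add $1$ to the list of the $\phi_j$. Now compare the terms of equal homogeneity that do not contain $\log|x|$.
\end{proof}

\section{Algebraic bounds for the denominators}\label{sec:bounds}

We begin with a bound that holds for every $F$. Bernstein's theorem \cite{Bernstein} gives a polynomial $b(z)\ne0$ and a differential operator $B(z)$ in $\xi$, with coefficients polynomial in $(z,\xi)$, such that $B(z)F^{z+1}=b(z)F^z$. Fix $j_0\ge2$ with $b(-j)\ne0$ for all integers $j>j_0$, and let $E=\I(F^{-j_0})$. Let $\cN_k\subset\M$ be the $\C[x]$-module generated by $1$ and by the derivatives of $E$ of order at most $k$.

\begin{proposition}\label{prop:bernstein}
There are $C,k_0\in\N$ and a homogeneous polynomial $R_0\ne0$ such that:
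\begin{enumerate}
\item every $U\in\M$ with symbol $q/F^j$, where $q$ is a polynomial and $j\ge1$, belongs to $\cN_{\deg q+Cj}$;
\item $R_0\,\cN_{k+1}\subset\cN_k$ for all $k\ge k_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j>j_0$, the function $F^{-j}$ is a multiple of $B(-j)\cdots B(-j_0-1)F^{-j_0}$. Each $B(z)$ is the action of a differential operator in $x$ of bounded order. This gives (1) for $j>j_0$, and the finitely many other $j$ only affect $C$.

Suppose that $1,\partial^{\beta_1}E,\dots,\partial^{\beta_r}E$ are independent over $\C(x)$. Then the $r\binom{t+n}{n}$ symbols $x^\gamma\cdot(\xi^{\beta_i}F^{-j_0})$ with $|\gamma|\le t$ are independent over $\C$. They all have the form $q/F^{j_0+t}$ with $\deg q\le t\deg F+\max_i|\beta_i|$. Letting $t\to\infty$, we get $r\le(\deg F)^n$.

So the $\C(x)$-spans of the $\cN_k$ stabilize, and $R_0\cN_{k_0+1}\subset\cN_{k_0}$ for some $k_0$ and some $R_0\ne0$. The modules $\cN_k$ are invariant under dilations, so $R_0$ can be taken homogeneous. Finally, (2) follows by induction on $k$ from $R_0\partial_aU=\partial_a(R_0U)-(\partial_aR_0)U$.
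\end{proof}

In the rest of this section, either $F$ has normal crossings and $Z$ is a stratum, or $n=3$ and $Z=\{F_i=0\}$. Let $J$ be the set of the $i$ such that $F_i$ vanishes on $Z$. Near a generic point of $Z$, the $F_i$ with $i\in J$ are part of a system of coordinates. We denote by $\mult_Zf\in\mathbb Z\cup\{+\infty\}$ the order of vanishing of a rational function along $Z$. Let $\Lambda$ be the conormal variety, that is, the closure of the set of the pairs
\[
(x,\xi),\qquad \xi\in Z,\quad x=\sum_{i\in J}\tau_i\nabla F_i(\xi).
\]

Let us check that the projection of $\Lambda$ to the $x$-space is a hypersurface. This is clear for $n=2$. For $n\ge3$, ellipticity forces $\deg F_i\ge2$, and the claim is classical for plane curves. In the case of normal crossings, suppose that one $x\ne0$ were conormal to $Z$ along a projective curve. The $\tau_i$ would be regular on that curve and homogeneous of degree $1-\deg F_i<0$, hence zero. So no such curve exists, and the projection has dimension $n-1$.

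We use the biduality theorem \cite[Chapter 1]{GKZ}: at a generic point of $\Lambda$, the vector $\nabla Z^*(x)$ is a nonzero multiple of $\xi$. In particular, different strata have different duals.

\begin{lemma}\label{lem:mult}
Let $f\in M$ and $W\in\C[x]$ be homogeneous. Then the quantity $\deg f-\mult_Zf$ does not increase when $f$ is replaced by $W\cdot f$. It decreases by at least one if $W=Z^*$.
\end{lemma}

\begin{proof}
Let $e=\deg W$. In local coordinates that include $y_i=F_i$ for $i\in J$, the operator $W\cdot{}$ has order $e$. So it lowers $\mult_Z$ by at most $e$, while it lowers the degree by exactly $e$. The terms with $e$ derivatives in $y$ have symbol $W(-\sum\tau_i\nabla F_i)$. If $W=Z^*$, their coefficients vanish on $Z$, and $\mult_Z$ drops by at most $e-1$.
\end{proof}

\begin{proposition}\label{prop:finite}
Assume that $F$ has normal crossings and let $k\in\mathbb Z$. Let $G_k$ be the span of the homogeneous $f\in M$ with $\deg f\le k$ and $\deg f-\mult_Zf\le k$ for all strata $Z$. Then $G_k$ is a finitely generated $\C[x]$-module.
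\end{proposition}

\begin{proof}
For $j\ge0$ let $M_j=\{f\in M:\mult_Zf\ge-j\text{ for all }Z\}$, and let $M_{-1}=0$. Then $M_j$ is a graded $\C[\xi]$-submodule of $F^{-j}\C[\xi]$, and $x_a\cdot M_j\subset M_{j+1}$. Let $V_j$ be the part of $M_j$ of degree $k-j$. It is finite-dimensional, and $G_k=\bigoplus_{j\geq0}V_j$. It suffices to prove that
\begin{equation}\label{eq:generate}
V_j=\sum_ax_a\cdot V_{j-1}\qquad\text{for all large }j.
\end{equation}

The actions of $x$ and $\xi$ commute on $H=\bigoplus_jM_j/M_{j-1}$. Give to the class of a homogeneous $f\in M_j$ the weight $\deg f+j$. Then $H$ is a graded module over $\C[x][\xi]$, where $x$ has weight $0$ and $\xi$ has weight $1$.

Localize at a point $\xi^0\ne0$. There $M_j$ is generated by the monomials $\prod F_i^{-\gamma_i}$ in the factors vanishing at $\xi^0$, with $\gamma_i\ge0$ and $|\gamma|\le j$. If $|\gamma|=j>n$, some $\gamma_i$ is at least $2$. The monomial is then obtained from one in $M_{j-1}$ by applying a regular vector field. So, away from $\xi=0$, the module $H$ is generated by the finitely many generators of $M_0,\dots,M_n$. It therefore defines a coherent sheaf on $\C^n_x\times\mathbb P^{n-1}_\xi$.

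By Serre's theorem \cite[Theorem II.5.19]{Hartshorne}, the global sections of the $k$-th twist of a coherent sheaf on this space form a finitely generated $\C[x]$-module. The weight $k$ part of $H$ injects into this module. Indeed, if a power of each $\xi_a$ sends $f$ into $M_{j-1}$, then $f\in M_{j-1}$, since on every stratum some $\xi_a$ is not identically zero. Hence $\bigoplus_jV_j/(V_j\cap M_{j-1})$ is finitely generated, and for large $j$
\[
V_j=\sum_ax_a\cdot V_{j-1}+(V_j\cap M_{j-1}).
\]
If $g\in V_j\cap M_{j-1}$, then $\xi_ag\in V_{j-1}$. Euler's identity gives $\sum_ax_a\cdot(\xi_ag)=(j-n-k)g$, and \eqref{eq:generate} follows.
\end{proof}

We turn to lower bounds. Let $\cO$ be the ring of the rational functions that are regular at a generic point of $Z$. Every $f\in M$ is a sum of terms $qF^{-\gamma}$, where $q\in\cO$, $\gamma\in\N^J$ and $F^{-\gamma}=\prod_{i\in J}F_i^{-\gamma_i}$. We work modulo the terms in which some $\gamma_i$ is zero.

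Let $j$ be the least integer such that $f\equiv\sum_{|\gamma|\le j}q_\gamma F^{-\gamma}$ with all $\gamma_i\ge1$. The restrictions $q_\gamma|_Z$ with $|\gamma|=j$ are Laurent coefficients of $f$ in local coordinates that include the $F_i$. So they are determined by $f$, and by minimality they do not all vanish. For homogeneous $f$ we define the \emph{level} and the \emph{leading term} by
\[
\lambda(f)=\deg f+j,\qquad [f]=\sum_{|\gamma|=j}q_\gamma|_Z\prod_{i\in J}\frac{\tau_i^{\gamma_i}}{(\gamma_i-1)!}.
\]
We set $\lambda(f)=-\infty$ if $f\equiv0$.

The leading term is a nonzero rational function on $\Lambda$. It is homogeneous of degree $j$ in $x$ and of degree $\lambda(f)$ in $\xi$, because $\tau_i$ has degree $1-\deg F_i$ in $\xi$. Differentiating $qF^{-\gamma}$, we see that $x_a$ and $\xi_a$ act on leading terms by multiplication. Thus, with $h=Z^*$ and $W\in\C[x]$ homogeneous,
\begin{equation}\label{eq:rules}
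\begin{gathered}
\lambda(W\cdot f)=\lambda(f)\ \text{ if }h\nmid W,\qquad \lambda(h\cdot f)\le\lambda(f)-1,\\
\lambda(\xi_af)=\lambda(f)+1\ \text{ if }\xi_a\not\equiv0\text{ on }Z.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:exact}
There is $k_1$ such that $\lambda(h\cdot f)=\lambda(f)-1$ whenever $\lambda(f)>k_1$.
\end{lemma}

\begin{proof}
Call $k$ \emph{exceptional} if some $f$ of level $k$ has $\lambda(h\cdot f)\le k-2$. We claim that then every $g$ of level $k$ has $\lambda(h\cdot g)\le k-2$. Indeed, $[f]/[g]$ has degree $0$ in $\xi$, so by biduality it is a rational function of $x$ on $\{h=0\}$. Hence there are homogeneous $W_1,W_2$, not divisible by $h$, such that $W_1\cdot f-W_2\cdot g$ has level at most $k-1$. The claim follows from \eqref{eq:rules}.

Let $k$ be exceptional, with $f$ as above. Choose $a$ with $\xi_a\not\equiv0$ on $Z$. By biduality $h\nmid\partial_ah$. For $j\ge1$,
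\[
h\cdot(\xi_a^jf)=\sum_{i=0}^j(-1)^i\binom ji\,\xi_a^{j-i}\,\big((\partial_a^ih)\cdot f\big).
\]
The term $i=1$ has level $k+j-1$, and all the others have level at most $k+j-2$. Since $\xi_a^jf$ has level $k+j$, the claim shows that $k+j$ is not exceptional. So there is at most one exceptional integer.
\end{proof}

\begin{proposition}\label{prop:lower}
There is $C$ such that $\den_{Z^*}(u_\ell)\ge\lambda(f)-C$ for every $\ell$ and every entry $f$ of $f_\ell$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bernstein}, the entries of all the $u_\ell$ span a finite-dimensional space over $\C(x)$. Compute $\den_h$ in a basis of homogeneous functions. Let $\cN$ be the $\C[x]$-module generated by this basis and by $\log|x|$. Since $\C[x]$ is Noetherian, $\cN\cap\M$ is finitely generated. By \eqref{eq:rules}, there is $C\ge k_1$ such that the homogeneous components of the symbols of its elements have level at most $C$. The polynomial ambiguity of the symbols does not affect levels.

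The least common denominator $W$ of the coordinates of $u_\ell$ is homogeneous, and the entries of $WU_\ell$ lie in $\cN\cap\M$. So $\lambda(W\cdot f)\le C$. Write $W=h^eW'$ with $e=\den_h(u_\ell)$. If $e<\lambda(f)-C$, then \eqref{eq:rules} and Lemma~\ref{lem:exact} give $\lambda(W\cdot f)=\lambda(f)-e>C$, a contradiction.
\end{proof}

The levels of $f_\ell$ are as large as possible for a generic operator.

\begin{lemma}\label{lem:generic}
Assume that $N=1$ or $|J|=1$. Let $B=P^{-1}\prod_{i\in J}F_i^{s_i}$, fix $i\in J$, and put $\alpha=\sigma_1(\nabla F_i(\xi),\xi)$. For generic $L$ we have $\tr(B\alpha)\not\equiv0$ on $Z$. In that case, for every $\ell$, some entry of $f_\ell$ has level $s_Z(\ell+1)-m$.
\end{lemma}

\begin{proof}
The matrix $B$ has entries in $\cO$, and it is not identically zero on $Z$ by our assumption. The condition $\tr(B\alpha)\equiv0$ is linear in $\sigma_1$. It fails for $\sigma_1=x_a\xi_b^mA$, with suitable indices $a,b$ and a suitable constant matrix $A$.

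By \eqref{eq:words}, $f_\ell$ is a sum of terms $qF^{-\gamma}$ with $|\gamma|\le s_Z(\ell+1)+\ell$. Equality occurs only in the term $(P^{-1}L_1)^\ell P^{-1}$. Consider the exponent $\gamma$ obtained when all $\ell$ derivatives fall on the power of $F_i$. Its coefficient is a nonzero constant times $(B\alpha)^\ell B$. This is not identically zero on $Z$, because $B\alpha$ is not nilpotent there.
\end{proof}

\section{Residues in dimension three}\label{sec:residues}

In this section $n=3$ and $N=1$, so there are no logarithms and $u_\ell=\I f_\ell$.

Let $\Sigma$ be the set of the $x\in\C^3$ for which $x^\perp=\{\xi:x\cdot\xi=0\}$ does not meet $X$ in exactly $\deg F$ points. It is the union of the cones $\{F_i^*=0\}$ and of the planes $\{x\cdot p=0\}$ with $p$ a singular point of $X$. Near a fixed real point outside $\Sigma$ with $x_2\ne0$, the intersection points $\zeta_a(x)$ are algebraic functions. They generate a Galois extension $\K$ of $\C(x)$, whose group acts by analytic continuation in $\C^3\setminus\Sigma$.

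For $g\in M$ of degree $-2$, let
\[
\rho_a(g)=\Res_{\zeta_a}\ g(\xi)\,\frac{\det(\vartheta,\xi,d\xi)}{\vartheta\cdot x}\ \in\K .
\]
The residue is taken on the projective line $x^\perp$, and it does not depend on the vector $\vartheta$. The $\rho_a(g)$ are holomorphic outside $\Sigma$ and are permuted like the $\zeta_a$. A linear change of coordinates multiplies them all by one constant.

For $w\in\K$, let $\pol_h(w)\ge0$ be the largest order of pole along $\{h=0\}$ among the branches of $w$. The coordinates of $w$ in a basis of $\K$ are traces of its products with the dual basis. Therefore $\pol_h=\den_h+O(1)$ on $\K$.

\begin{lemma}\label{lem:fredholm}
We have $\I g\in\K$ and $\pol_h(\I g)\le\max_a\pol_h\rho_a(g)$. If $\zeta_a$ and $\zeta_b$ lie on the same component of $X$, then $\pol_h(\rho_a(g)-\rho_b(g))\le\pol_h(\I g)$.
\end{lemma}

\begin{proof}
Integrating in polar coordinates and using that $g$ is even, we obtain Fredholm's formula \cite{Fredholm}:
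\[
\I g(x)=-\frac1{8\pi^2}\int_Sg(\omega)\,\delta(x\cdot\omega)\,d\omega=-\frac1{4\pi^2|x_2|}\int_\R g\Big(y,-\frac{x_1y+x_3}{x_2},1\Big)dy .
\]
So $\I g=c\sum_{a\in A}\rho_a(g)$, where $c\ne0$ and $A$ indexes the roots with $\operatorname{Im}y>0$. This proves the first claim.

The set $A$ contains half of the intersection points of each component. Indeed, the number of roots of $y\mapsto F_i(\eta+y\eta')$ in the upper half-plane is constant on the connected set of independent real pairs $(\eta,\eta')$, and replacing $\eta'$ by $-\eta'$ exchanges the half-planes.

The Galois group permutes the points of each component as the full symmetric group \cite[Chapter III, \S1]{ACGH}. A loop around a generic tangent line of that component exchanges two of its points and fixes all the other points. By conjugation, the group contains every transposition within a component. Hence some element $\gamma$ satisfies $a\in\gamma A$ and $b\notin\gamma A$. If $\tau$ is the transposition of $a$ and $b$, then $\gamma(\I g)-\tau\gamma(\I g)=c(\rho_a(g)-\rho_b(g))$.
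\end{proof}

Lemma~\ref{lem:fredholm} applies to the derivatives of $u_\ell$ of order $m+\ell-2$. The next lemma brings us back to $u_\ell$. By Proposition~\ref{prop:bernstein}, the $\C(x)$-span $\mathcal V$ of $\M$ is finite-dimensional.

\begin{lemma}\label{lem:integrate}
For each irreducible $h$ there is $C$ such that, for all $U\in\mathcal V$ and $k\ge0$,
\[
\big|\den_h(U)-\max\{0,\den_h(\nabla^kU)-k\}\big|\le C .
\]
\end{lemma}

\begin{proof}
Take a basis $\Phi_j$ of $\mathcal V$ consisting of $1$ and of derivatives of $E$. By Lemma~\ref{lem:fredholm}, all derivatives of the $\Phi_j$ of large order lie in $\K$. On $\K$ a derivative raises $\pol_h$ by at most one. So $\den_h$ is bounded on the functions $h^{|\beta|}\partial^\beta\Phi_j$.

These functions thus generate a free module $\Gamma$ of full rank over the localization of $\C[x]$ at $(h)$, and $\Gamma$ is stable under each $h\partial_a$. Compute $\den_h$ in a basis of $\Gamma$. Then a derivative raises it by at most one.

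Choose $a$ with $h\nmid\partial_ah$. The operator $h(\partial_ah)^{-1}\partial_a$ induces on $\Gamma/h\Gamma$ a map $T$ that is linear over the residue field. On $h^{-e}\Gamma/h^{1-e}\Gamma\simeq\Gamma/h\Gamma$ it induces $T-e$, which is invertible for all $e\ge e_0$, for some $e_0\ge1$. So $\den_h(\partial_a^kU)=\den_h(U)+k$ whenever $\den_h(U)\ge e_0$. The lemma follows.
\end{proof}

The last lemma rules out cancellation in the model problem at a singular point.

\begin{lemma}\label{lem:onevar}
Let $\pi(\eta)$ be a polynomial of degree $d$ with a zero of order $\mu$ at $0$, where $1\le\mu<d$. Let $\varphi_0=1/\pi$ and $\varphi_{\ell+1}=\varphi_\ell'/\pi$. Then, for infinitely many $\ell$, there is $0\le i<d$ with $\Res_0(\eta^i\varphi_\ell)\ne0$.
\end{lemma}

\begin{proof}
Suppose that these residues vanish for all $\ell\ge\ell_0$. We claim that
\[
\Res_0(q\varphi_{\ell_0+j})=0\qquad\text{for every polynomial $q$ with }\deg q<d+j(d+1).
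\]
This holds for $j=0$. For $j\ge1$, write $q=\pi q_1+q_0$ with $\deg q_0<d$. Integration by parts gives $\Res_0(q\varphi_{\ell_0+j})=-\Res_0(q_1'\varphi_{\ell_0+j-1})$. Since $\deg q_1'<d+(j-1)(d+1)$, the claim follows by induction.

On the other hand, $\varphi_\ell$ has a pole of order exactly $\mu+\ell(\mu+1)$. So $q=\eta^{\mu-1+(\ell_0+j)(\mu+1)}$ gives a nonzero residue. As $\mu<d$, this contradicts the claim for large $j$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

Throughout, $u$ is the solution given by Proposition~\ref{prop:construction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only \eqref{eq:main} remains to be proved. By \eqref{eq:poles}, $f_\ell=q/F^j$, where $j$ and $\deg q$ are $O(\ell+1)$ with constants depending only on $P$. By Proposition~\ref{prop:bernstein}(1), the entries of $U_\ell$ lie in $\cN_{K(\ell+1)}$ for some integer $K=K(P)\ge k_0$. By part (2), the entries of $R_0^{K\ell}U_\ell$ lie in $\cN_K$. Lemma~\ref{lem:criterion} shows that $R_0^K$ is admissible.
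\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
In \eqref{eq:words}, each factor $P^{-1}$ lowers $\mult_Z$ by at most $s_Z$, and each derivative lowers it by at most one. Hence every entry $f$ of $f_\ell$ satisfies
\[
\deg f-\mult_Zf\le s_Z(\ell+1)-m .
\]
Let $R$ be given by \eqref{eq:R}. Then $R^\ell$ contains $s_Z\ell$ factors $Z^*$. By Lemma~\ref{lem:mult}, $R^\ell\cdot f\in G_k$ with $k=\max_Zs_Z$. By Proposition~\ref{prop:finite}, the elements of $\M$ with a symbol in $G_k$ form a finitely generated module. So $R$ is admissible by Lemma~\ref{lem:criterion}, and $\den_{Z^*}(u_\ell)\le s_Z\ell+C$.

The reverse inequality for generic $L$ follows from Lemma~\ref{lem:generic} and Proposition~\ref{prop:lower}. It implies that $(Z^*)^{s_Z}$ divides every admissible polynomial. When $F$ is smooth, all strata have codimension one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
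The construction of $\I$ applies with $|\xi|^2$ in place of $F$. By \eqref{eq:poles},
\[
f_\ell=\frac{q_\ell}{|\xi|^{2s(\ell+1)+2\ell}},\qquad e:=\deg q_\ell=(2s+1)\ell+2s-m .
\]
So $f_\ell|_S$ is a sum of spherical harmonics of degrees $e,e-2,\dots$. In each fixed homogeneity, the map $f|_S\mapsto(\I f)|_S$ commutes with $O(n)$. By Schur's lemma it acts as a scalar on each space of spherical harmonics. Hence $(\I f_\ell)|_S$ is the restriction of a homogeneous polynomial of degree $e$.

Let $k=m-n+\ell$, so that $e-k=n-2m+2s(\ell+1)$. Since $2s\ge m$, we have $e>k$ for $\ell\ge1$. If $w_\ell\ne0$, then $\ell\ge n$ and $e-k$ is even, so $|x|^{e-k}w_\ell$ is a polynomial of degree $e$. As $u_\ell=\I f_\ell+w_\ell$ on $S$, the formula for $u_\ell$ follows.

Now let $s$ be minimal, so that $s=s_i$ for a factor $F_i$ of $|\xi|^2$. For generic $L$, Lemma~\ref{lem:generic} shows that $F_i$ does not divide $q_\ell$. So $f_\ell$ has a nonzero harmonic component $g$ of degree $e$. Let $\ell\ge1$. Since $e>k$, orthogonality shows that $\I g$ has no logarithmic term. Thus $\I g$ is a nonzero homogeneous function, and $(\I g)|_S\ne0$. The polynomial $w_\ell$ has degree $k<e$ and cannot cancel it. Therefore $p_\ell|_S$ has a nonzero component of degree $e$, and $|x|^2$ does not divide $p_\ell$.

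Conversely, suppose that $u_0$ agrees with a polynomial on $S$. Then the images of $U_0=u_0+v_0\log|x|$ under $O(n)$ span a finite-dimensional space. The same is true of its symbol $P^{-1}$. So $P^{-1}|_S$ is a finite sum of spherical harmonics $H_j$, whose degrees $j$ have the parity of $m$. By homogeneity $P^{-1}=\sum_jH_j/|\xi|^{j+m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $k=m+\ell-2$. If $q$ is a homogeneous polynomial of degree $k$, then $g=qf_\ell$ has degree $-2$. We have $q(\partial)u_\ell=\I g$, since both sides are $(-1)$-homogeneous and have the same symbol.

\emph{Upper bound.} By Lemmas~\ref{lem:fredholm} and~\ref{lem:integrate}, it suffices to show that
\begin{equation}\label{eq:resbound}
\pol_h\rho_a(g)\le(\kappa(h)+1)\ell+C .
\end{equation}
If $\{h=0\}\not\subset\Sigma$, the left-hand side is zero.

Let $h=F_i^*$. A generic point of $\{h=0\}$ corresponds to a line with one simple tangency, transversal to $X$ elsewhere. On nearby lines, two intersection points are at distance comparable to $|h|^{1/2}$, and the others stay apart. By \eqref{eq:poles}, $g$ has a pole of order at most $j=s_i(\ell+1)+\ell$ along $F_i$. Cauchy's formula bounds the residues by $O(|h|^{1/2-j})$, which gives \eqref{eq:resbound}.

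Let $h=x\cdot p$. Take a generic point of the plane $\{h=0\}$, and choose linear coordinates in which it is $(0,1,0)$ and $p=(0,0,1)$. The order of pole can be read along $x(t)=(0,1,-t)$. The line $x(t)^\perp$ is $\{(y,t,1)\}$, and up to a constant the $\rho_a(g)$ are the residues of $g(y,t,1)\,dy$. Those at points away from $p$ are bounded.

For the root $y_a$, integrate over the circle $|y-y_a(t)|=\varepsilon|t|^{c_a}$, with $\varepsilon$ small and fixed. On this circle $|y-y_b|$ is comparable to $|t|^{c_{ab}}$ for $b\ne a$. The derivatives $y_b'$ are bounded and $c_a\ge1$. So $|P|\gtrsim|t|^{e_a}$ on the polydiscs of $\C^3$ of radius $\varepsilon'|t|^{c_a}$ centered on the circle, for some $\varepsilon'>0$. By \eqref{eq:words} and Cauchy's estimates, $f_\ell=O(|t|^{-e_a(\ell+1)-c_a\ell})$ on the circle as $t\to0$. This gives \eqref{eq:resbound}.

\emph{Lower bound.} Let $Q(\xi)=(\theta'\cdot\xi)^m$ and $L=P(\partial)+(\theta\cdot x)Q(\partial)$. For $h=F_i^*$, Lemma~\ref{lem:generic} applies with $\alpha=(\theta\cdot\nabla F_i)Q$, which is not identically zero on $\{F_i=0\}$ when $\theta,\theta'$ are generic. Proposition~\ref{prop:lower} then gives the bound.

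Let $h=x\cdot p$. For generic $\theta,\theta'$ we have $Q(p)\ne0$, and the line through $\theta$ and $p$ is generic among the lines through $p$. So we can use coordinates as above in which $\theta=(1,0,0)$. Then \eqref{eq:rec} becomes
\[
f_\ell=P^{-1}\partial_y(Qf_{\ell-1}).
\]
Choose $a$ attaining the maximum in \eqref{eq:kappa}, and write $c=c_a$ and $e=e_a$. Substitute $y=y_a(t)+t^c\eta$ and let $t\downarrow0$. Then $t^{-e}P$ converges locally uniformly to a polynomial $\pi(\eta)$ of degree at most $m$, with a zero of order $m_a$ at $0$. It has another zero, because $c_{ab}=c$ for some $b$. With the notation of Lemma~\ref{lem:onevar},
\[
t^{e(\ell+1)+c\ell}f_\ell\longrightarrow Q(p)^\ell\varphi_\ell(\eta)
\]
uniformly on a small circle around $\eta=0$.

By that lemma, for infinitely many $\ell\geq1$ there is $i<m$ such that $\Res_{y_a}(y-y_a)^if_\ell\,dy$ has a pole in $t$ of order at least $(e+c)\ell-mc$. Expand $(y-y_a)^i$ and recall that $y_a$ is bounded. We find $i'\le i\le k$ such that the same lower bound holds for $\rho_a(g)$, with $g=\xi_1^{i'}\xi_3^{k-i'}f_\ell$.

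The component of $X$ containing $\zeta_a$ is irreducible and is not a line, so its multiplicity at $p$ is less than its degree. It therefore contains an intersection point $\zeta_b$ that does not tend to $p$, and $\rho_b(g)$ is bounded. Lemma~\ref{lem:fredholm} gives $\den_h(\nabla^ku_\ell)\ge(e+c)\ell-C$. Lemma~\ref{lem:integrate} then gives $\den_h(u_\ell)\ge\kappa_p\ell-C$.

\emph{Conclusion.} Let $R=\prod_hh^{\lceil\kappa(h)\rceil}$. By Theorem~\ref{thm:main}, only finitely many $h$ occur in the denominators of the $u_\ell$. By the upper bound, the functions $R^\ell u_\ell$ have one common denominator, so they lie in a finitely generated $\C[x]$-submodule of $\mathcal V$. Its intersection with $\M$ is finitely generated, and $R$ is admissible by Lemma~\ref{lem:criterion}. By the lower bound, $R$ divides every admissible polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
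Here $F=P$ is smooth. Let $\alpha_j=\sigma_j(\nabla P(\xi),\xi)$. For a polynomial $q$ and $k\ge1$, there is a polynomial $q'$ such that
\[
L_j\cdot\frac q{P^k}=\frac{k(k+1)\cdots(k+j-1)\,\alpha_jq+Pq'}{P^{k+j}} .
\]
So $P^{-1}L_j$ raises the order of the pole by at most $j$ if $j<\nu$, and by at most $j+1$ if $j\ge\nu$. By induction in \eqref{eq:rec},
\[
f_\ell=q_\ell/P^{k_\ell},\qquad k_\ell=1+\ell+\lfloor\ell/\nu\rfloor,
\]
with $q_\ell$ a polynomial. Thus $\deg f_\ell-\mult_Zf_\ell\le\lfloor\ell/\nu\rfloor$ for each stratum $Z$. By Lemma~\ref{lem:mult}, $(P^*)^{\lfloor\ell/\nu\rfloor}\cdot f_\ell\in G_0$. The first statement follows from Proposition~\ref{prop:finite} and Lemma~\ref{lem:criterion}.

If $\nu$ divides $\ell>0$, only the term $j=\nu$ of \eqref{eq:rec} can reach the order $k_\ell$. So, modulo $P$, the polynomial $q_\ell$ is a nonzero constant times $\alpha_\nu^{\ell/\nu}$. Choose a factor $F_i$ that does not divide $\alpha_\nu$. Along $\{F_i=0\}$ the level of $f_\ell$ is $\ell/\nu+1-m$, and Proposition~\ref{prop:lower} gives $\den_{F_i^*}(u_\ell)\ge\ell/\nu-C$.
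\end{proof}

\end{document}
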